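# The zeros of the level two Eisenstein series, via reduced Schett polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garthwaite, Long, Swisher and Treneer showed that most zeros of the odd weight Eisenstein series on $\Gamma(2)$ lie on one geodesic. We prove that all of them do, in every weight, and that they are simple, strictly interlacing and transcendental. In particular, the Taylor coefficients of the Jacobi function $\operatorname{cn}$ have simple, negative, interlacing zeros as polynomials in the parameter. The proof rests on a half-plane principle for the Schett polynomials, taken in the reduced form of Lin and Ma. The same principle gives a zero-free region for Hecke's Eisenstein series of any level that does not depend on the weight.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane. Let $\theta_2,\theta_3,\theta_4$ be the theta constants with nome $e^{\pi i\tau}$, and put $\lambda=\theta_2^4/\theta_3^4$. The theta constants do not vanish on $\mathbb H$. The function $\lambda$ is an unramified covering that identifies $\Gamma(2)\backslash\mathbb H$ with $\mathbb C\setminus\{0,1\}$. It maps the geodesic
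$$\mathcal A=\{\tau\in\mathbb H:\ |\tau-\tfrac12|=\tfrac12\}$$
bijectively onto $(1,\infty)$.

Let $\chi$ be the nontrivial character modulo 4. For $k\ge3$, the Eisenstein series of weight $k$ and character $\chi^k$ at the cusp $\infty$ of $\Gamma(2)$ is, up to normalization,
$$E_k(\tau)=\frac12\sum_{c\text{ even},\ d\text{ odd}}\frac{\chi(d)^k}{(c\tau+d)^k}=\sum_{c\equiv0\,(2),\ d\equiv1\,(4)}\frac1{(c\tau+d)^k}.$$

The odd weights are governed by the Jacobi elliptic function $\operatorname{cn}$ with parameter (squared modulus) $t$. Write
$$\operatorname{cn}u=\sum_{n\ge0}(-1)^nc_n(t)\frac{u^{2n}}{(2n)!},\qquad c_0=c_1=1,\quad c_2=1+4t,\quad c_3=1+44t+16t^2.$$
Then, as we rederive in Section 4,
$$E_{2n+1}=\frac{\pi^{2n+1}}{2^{2n+2}(2n)!}\,\theta_3^2\,\theta_4^{4n}\,c_n\!\left(\frac1{1-\lambda}\right).\tag{1}$$

### The problem and earlier results

In level one, Rankin and Swinnerton-Dyer [RS] proved that the zeros of the Eisenstein series in the standard fundamental domain lie on the unit circle. Nozaki [N] proved an interlacing property. Kohnen [K] proved that the zeros other than elliptic points are transcendental. In even weight, Hahn [H] located all but a bounded number of the zeros for a class of genus zero groups.

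Garthwaite, Long, Swisher and Treneer [GLST] studied the odd weight series $E_{2n+1}$ and the polynomials $c_n$, which they call $p_{2n+1}$. Their computations point to a positive answer to the following.

> **Problem.** Do all zeros of $E_{2n+1}$ lie on $\mathcal A$ modulo $\Gamma(2)$, and do they interlace those of $E_{2n+3}$? Equivalently, are all zeros of $c_n$ negative, and do they interlace those of $c_{n+1}$?

By the method of [RS], they placed at least 90% of the zeros on the geodesic and proved a separation property for zeros so located. That method approximates the series by its largest terms. Both ends of $\mathcal A$ are cusps, and near a cusp many terms have comparable size.

On the combinatorial side, Ma, Ma, Yeh and Zhou [MMYZ] proved that the coefficients of $c_n$ are unimodal, which is weaker than real-rootedness. Real-rootedness has recently been studied for the related generalised hyperbolic polynomials [De] and multiset Eulerian–Narayana polynomials [ZZ]. To my knowledge the Problem has remained open.

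### New results

Two finite subsets of a line or an arc *strictly interlace* if they are disjoint and their points alternate.

**Theorem A.** *Let $k\ge3$.*

1. *Modulo $\Gamma(2)$, the series $E_k$ has exactly $\lfloor (k-3)/2\rfloor$ zeros in $\mathbb H$. They are simple and lie on $\mathcal A$.*
2. *Along $\mathcal A$, the zeros of $E_k$ strictly interlace those of $E_{k+1}$, and also those of $E_{k+2}$.*
3. *If $k$ is odd, every zero of $E_k$ in $\mathbb H$ is transcendental.*

*In particular, for $n\ge1$ the polynomial $c_n$ has degree $n-1$, and its zeros are simple, negative, and strictly interlace those of $c_{n+1}$.*

This settles the Problem. The interlacing between odd and even weights and the transcendence statement go beyond it.

The method also applies in arbitrary level. Let $\Lambda\subset\mathbb C$ be a lattice with Weierstrass function $\wp$ and half-period values $e_1,e_2,e_3$. For a character $\varepsilon:\Lambda\to\{\pm1\}$, an integer $k\ge3$ and $u\notin\Lambda$, put
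$$G_k(u;\Lambda,\varepsilon)=\sum_{\omega\in\Lambda}\frac{\varepsilon(\omega)}{(u+\omega)^k}.$$
For $\varepsilon=1$ and $u$ an $N$-torsion point, these are Hecke's Eisenstein series of level $N$.

If $2u\in\Lambda$ and $\varepsilon(2u)\ne(-1)^k$, the substitution $\omega\mapsto-2u-\omega$ shows that the sum vanishes. We call such a zero *trivial*. A lattice is *rectangular* if it has an orthogonal basis. It is classical that this holds exactly when $e_1,e_2,e_3$ are collinear.

**Theorem B.** *Suppose that $G_k(u;\Lambda,\varepsilon)=0$.*

1. *The point $\wp(u)$ lies in the convex hull of $e_1,e_2,e_3$.*
2. *If $4u\in\Lambda$ and the zero is not trivial, then $\Lambda$ is rectangular.*

### Sources of the ideas

Lin and Ma [LM] sort the nodes of an increasing tree into three parity classes. They show that this sorting produces the polynomials of Schett and Dumont [S, Du]. They then halve the class sizes to obtain a *reduced* polynomial in three variables.

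Our main observation is that, after halving, the recurrence for these polynomials, which corresponds to adding a leaf, preserves stability, meaning nonvanishing on $\mathbb H^3$. Proving stability one insertion at a time is a known technique; see Haglund and Visontai [HV] and the survey [W]. The transcendence proof starts from Kohnen's strategy [K].

Lin and Ma do not consider modular forms. They conjecture real-rootedness for certain slices of the reduced polynomial, but the $c_n$ are slices in a different direction.

We will use one standard fact repeatedly.

**Fact P.** *If a rational function with real coefficients maps $\mathbb H$ into the open lower half-plane, then its zeros and poles in $\mathbb C$ are real and simple, and they alternate.*

## 2. A half-plane principle for increasing trees

An increasing tree is a rooted tree on $\{0,\dots,n\}$ whose labels increase away from the root. The degree of a node is its number of children, and its level is its distance from the root. The three classes of [LM] are:

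1. even degree and even level;
2. even degree and odd level;
3. odd degree.

Give each node of class $i$ the weight $x_i$. Attaching a leaf to a node of class $i$ lowers the size of that class by one and raises each of the other two sizes by one. It therefore multiplies the weight of the tree by
$$X_i=\frac{x_1x_2x_3}{a_i},\qquad\text{where } a_i=x_i^2.$$
So the total weight of the increasing trees on $\{0,\dots,n\}$ is $D^nx_1$, where $D$ is the derivation
$$Dx_1=x_2x_3,\qquad Dx_2=x_1x_3,\qquad Dx_3=x_1x_2.$$

More generally, let $F=D^nF_0$, where $F_0$ is a nonconstant monomial with positive coefficient. Every step changes the parity of all three exponents. Hence
$$F=x^\delta R(a_1,a_2,a_3),\qquad\delta\in\{0,1\}^3,$$
where the *reduced polynomial* $R$ is nonzero and homogeneous, with nonnegative coefficients. Put
$$h=\frac{2\,\partial R}{R}+\sum_{i=1}^3\frac{\delta_i}{a_i},\qquad \partial=\sum_{i=1}^3\frac{\partial}{\partial a_i}.$$
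The rational function $h$ has real coefficients and is homogeneous of degree $-1$. Since $Da_i=2x_1x_2x_3$ and $Dx_i=X_ix_i$, we have
$$DF=x_1x_2x_3\,h(a)\,F.\tag{2}$$
In particular, the reduced polynomial of $DF$ is $a^\delta Rh$.

**Proposition 1.**

1. *On $\mathbb H^3$ we have $R\ne0$ and $\operatorname{Im}h<0$.*
2. *Let $x\in(\mathbb C^*)^3$, and let $\Pi$ be an open half-plane bounded by a line through $0$. If $X_1,X_2,X_3\in\Pi$, then $F(x)\neq0$ and $DF(x)/F(x)\in\Pi$.*
3. *The polynomial $R(0,1,t)$ is either zero or has all its zeros in $(-\infty,0]$. The same holds with the arguments permuted.*

*Proof.* (1) Suppose that $R\neq0$ on $\mathbb H^3$. This holds for $n=0$, when $R$ is a monomial. Fix $a\in\mathbb H^3$. The polynomial
$$s\mapsto R(a_1+s,a_2+s,a_3+s)$$
has degree $\deg R$, because $R(1,1,1)>0$. Its zeros $s_j$ satisfy $\operatorname{Im}s_j<0$. Taking its logarithmic derivative at $s=0$ gives
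$$h(a)=\sum_j\frac{2}{-s_j}+\sum_{i:\,\delta_i=1}\frac1{a_i}.$$
Every term has negative imaginary part. There is at least one term, since $F$ is nonconstant. So $\operatorname{Im}h(a)<0$. It follows that $a^\delta Rh\ne0$ on $\mathbb H^3$, which completes the induction on $n$.

(2) Choose $\zeta\ne0$ such that $\zeta\Pi$ is the lower half-plane. Put
$$b_i=\frac1{\zeta X_i}=\frac{a_i}{\zeta x_1x_2x_3}\in\mathbb H.$$
By part 1 and homogeneity, $R(a)\ne0$. By (2), $\zeta\,DF/F=h(b)$, which lies in the lower half-plane.

(3) For $\eta>0$, the polynomial $R(i\eta,1+i\eta,t)$ has no zero $t\in\mathbb H$. Let $\eta\to0$. By Hurwitz's theorem, $R(0,1,t)$ is zero or has no zero in $\mathbb H$. Its coefficients are nonnegative, so in the latter case its zeros are real and nonpositive. ∎

## 3. Lattice sums

Let $\omega_1,\omega_2,\omega_3$ represent the half-periods of $\Lambda$, with $e_i=\wp(\omega_i)$. Let $\varepsilon_i$ be the nontrivial character $\Lambda\to\{\pm1\}$ with $\varepsilon_i(2\omega_i)=1$.

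We use the classical functions
$$x_i(u)=\sqrt{\wp(u)-e_i},\qquad x_i(u)\sim 1/u\quad(u\to0);$$
see [WW, Chapters XX–XXII]. The function $x_i$ is odd and meromorphic. It has simple poles on $\Lambda$, simple zeros on $\omega_i+\Lambda$, and no other zeros or poles. For $\{i,j,l\}=\{1,2,3\}$ and $\omega\in\Lambda$,
$$x_i(u+\omega)=\varepsilon_i(\omega)x_i(u),\qquad x_i'=-x_jx_l,\qquad \wp'=-2x_1x_2x_3.$$
Thus $D$ acts on polynomials in $x(u)=(x_1(u),x_2(u),x_3(u))$ as $-d/du$.

Define
$$F_{k,\varepsilon_i}=D^{k-1}x_i,\qquad F_{k,1}=D^{k-3}(2x_1x_2x_3).$$
Then for $k\ge3$,
$$(k-1)!\;G_k(u;\Lambda,\varepsilon)=F_{k,\varepsilon}(x(u)).\tag{3}$$
For $\varepsilon=1$, this follows by differentiating $-\wp'=2G_3$. For $\varepsilon=\varepsilon_i$, the two sides have the same principal parts, since $x_i$ has residue $\varepsilon_i(\omega)$ at $\omega$. Their difference is entire and transforms by the nontrivial character $\varepsilon_i$, so it is zero.

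We also need the classical half-argument formula
$$X_i(u)=x_j(2u)+x_l(2u),\qquad\{i,j,l\}=\{1,2,3\}.\tag{4}$$
To verify it, note that both sides are odd and $\Lambda$-periodic. The left side is $-x_i'/x_i$. Its poles modulo $\Lambda$ are simple, with residue $1$ at $0$ and $-1$ at $\omega_i$. The right side has residue $(\varepsilon_j(\omega)+\varepsilon_l(\omega))/2$ at $\omega/2$, which gives the same poles and residues. The difference is an odd constant, hence zero.

### Proof of Theorem B

Write $F_{k,\varepsilon}=x^\delta R(a)$.

*Part 1.* If $u$ is a half-period, there is nothing to prove. Otherwise all $x_i(u)$ are nonzero. If $\wp(u)$ lies outside the convex hull, the numbers $a_i=\wp(u)-e_i$ can be rotated simultaneously into $\mathbb H$. Proposition 1(1) and homogeneity give $R(a)\ne0$. So $G_k\ne0$ by (3).

*Part 2, when $u$ has order two.* Number the half-periods so that $u\equiv\omega_1$. From the definition of $F_{k,\varepsilon}$, we have $\delta_1=0$ exactly when $\varepsilon(2\omega_1)=(-1)^k$. The zero is not trivial, so $\delta_1=0$.

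If a nonconstant monomial has $x_1$-exponent $0$, then its image under $D$ contains a monomial with $x_1$-exponent $1$, and vice versa. There is no cancellation. By induction, $F_{k,\varepsilon}$ contains a monomial with $x_1$-exponent $\delta_1=0$. Hence $R(0,1,t)$ is not the zero polynomial.

At $u$ we have $a_1=0$ and $a_2a_3\neq0$. By Proposition 1(3), the ratio
$$\frac{a_3}{a_2}=\frac{e_1-e_3}{e_1-e_2}$$
is real. So the $e_i$ are collinear.

*Part 2, when $u$ has order four.* Say $2u\equiv\omega_1$. Then $x_1(2u)=0$, and (4) gives $X_1=X_2+X_3$ at $u$. If $X_2/X_3$ were not real, the three $X_i$ would lie in a common open half-plane bounded by a line through $0$. Proposition 1(2) would then give $G_k\ne0$.

So the $X_i$ are real multiples of one another. The same is then true of the numbers $a_i=\wp(u)-e_i$, and the $e_i$ are collinear. ∎

The next lemma will make the interlacing strict.

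**Lemma 2.** *Let $\Lambda$ be rectangular. A zero of $u\mapsto G_k(u;\Lambda,\varepsilon)$ has order at most three if it is a half-period, and is simple otherwise.*

*Proof.* The $e_i$ are collinear and sum to zero, so after rescaling $\Lambda$ they are real. Let $F_0$ be $x_i$ or $2x_1x_2x_3$, and put $f_n(u)=(D^nF_0)(x(u))$. We prove the stated bounds for every $f_n$ by induction. The zeros of $f_0$ are simple.

Let $u_0$ be a zero of $f_{n+1}=-f_n'$. If $f_n(u_0)=0$, then $f_{n+1}$ has smaller order at $u_0$ than $f_n$, and we are done.

Suppose $f_n(u_0)\ne0$. By (2),
$$\frac{f_{n+1}}{f_n}=-\frac12\,\wp'\cdot g(\wp),\qquad g(s)=h(s-e_1,s-e_2,s-e_3),$$
where $h$ belongs to $D^nF_0$. By Proposition 1(1) and Fact P, all zeros of $g$ are simple.

If $u_0$ is not a half-period, then $\wp'(u_0)\ne0$, so the right side has order at most one at $u_0$. At a half-period, $\wp'$ has order one and $\wp-\wp(u_0)$ has order two. The right side then has order at most three. ∎

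## 4. Location and interlacing

We prove parts 1 and 2 of Theorem A. We read $E_k$ in two ways: as a half-period value for one lattice, and as a quarter-period value for another.

Let $\Lambda=\mathbb Z+\mathbb Z\tau$, with $\omega_1=\frac12$, $\omega_2=\frac{1+\tau}2$ and $\omega_3=\frac\tau2$. Let $\Lambda'=\mathbb Z+\mathbb Z\frac\tau2$. Take $\varepsilon=\varepsilon_3$ for odd $k$ and $\varepsilon=1$ for even $k$. Since $\varepsilon_3(m+n\tau)=(-1)^m$, the two series defining $E_k$ give
$$E_k(\tau)=2^{-k-1}G_k(\tfrac12;\Lambda,\varepsilon)=4^{-k}G_k(\tfrac14;\Lambda',1).\tag{5}$$
For $\Lambda$ we have the classical values
$$x(\tfrac12)=(0,\ \pi\theta_4^2,\ \pi\theta_3^2).\tag{6}$$

**Step 1: reduction to a polynomial.** Write $F_k=F_{k,\varepsilon}$, so that $F_{k+2}=D^2F_k$. The exponents of $x_1$ and $x_2$ in $F_k$ are even. We claim that
$$F_k(0,x_2,x_3)=\sum_{j=1}^{\lfloor(k-1)/2\rfloor}p_{k,j}\,x_2^{2j}x_3^{k-2j},\qquad\text{with all }p_{k,j}>0.\tag{7}$$

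Every monomial produced by $D$ involves at least two variables, so no other terms occur. For positivity, note that $F_3$ contains $x_2^2x_3$ and $F_4$ contains $x_2^2x_3^2$. Moreover, for $r,s\ge1$, the polynomial $D^2(x_2^rx_3^s)$ contains both $x_2^{r+2}x_3^s$ and $x_2^rx_3^{s+2}$. The claim follows by induction.

Combining (3), (5), (6) and (7) with $1-\lambda=\theta_4^4/\theta_3^4$ gives
$$E_k=\frac{\pi^k\,\theta_3^{2k}}{2^{k+1}(k-1)!}\,(1-\lambda)P_k(\lambda),\qquad P_k(\lambda)=\sum_jp_{k,j}(1-\lambda)^{j-1}.\tag{8}$$
For example, $P_3=1$, $P_4=2$, $P_5=5-\lambda$ and $P_6=8(2-\lambda)$.

The polynomial $P_k$ has degree $\lfloor(k-3)/2\rfloor$ and is positive on $(-\infty,1]$. In particular it does not vanish at $0$ or $1$. So its zeros correspond, with multiplicity, to the zeros of $E_k$ modulo $\Gamma(2)$.

**Step 2: $P_k$ is coprime to $P_{k+1}$ and to $P_{k+2}$.** Suppose that $E_k(\tau)=0$. Neither of the resulting zeros in (5) is trivial. By Theorem B, both $\Lambda$ and $\Lambda'$ are rectangular. Recall that $\frac{d}{du}G_k=-kG_{k+1}$.

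If $E_{k+1}(\tau)=0$, then $G_k(u;\Lambda',1)$ has a multiple zero at $u=\frac14$. This contradicts Lemma 2.

Now suppose $E_{k+2}(\tau)=0$. For the pair $(\Lambda,\varepsilon)$, the functions $G_k$ and $G_{k+2}$ then vanish at $\frac12$, while $G_{k+1}$ and $G_{k+3}$ have trivial zeros there. So $G_k$ has a zero of order at least four. This again contradicts Lemma 2.

**Step 3: location, and the weights $k$ and $k+1$.** Put $\kappa=\theta_2^2/\theta_3^2$, so that $\kappa^2=\lambda$. The function $\lambda$ takes every value other than $0$ and $1$, and $\kappa(\tau+2)=-\kappa(\tau)$. Hence every point of $\mathbb H$ is a value of $\kappa$. Take $\tau$ with $\kappa(\tau)\in\mathbb H$.

We work with the lattice $\Lambda'$ at $u=\frac14$. Apply (4), and apply (6) with $\tau/2$ in place of $\tau$. Landen's identities
$$\theta_3^2(\tau/2)=\theta_3^2+\theta_2^2,\qquad\theta_4^2(\tau/2)=\theta_3^2-\theta_2^2$$
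then give
$$(X_1,X_2,X_3)=\pi\theta_2^2\cdot\Big(\frac2\kappa,\ \frac1\kappa+1,\ \frac1\kappa-1\Big).$$
The three numbers in parentheses lie in the lower half-plane.

Apply Proposition 1(2) to $F=F_{k,1}$. It gives $F\ne0$ at this point. By (3), (5) and (8),
$$\frac{DF}{F}=4k\,\frac{E_{k+1}}{E_k}=\pi\theta_2^2\cdot\frac{2P_{k+1}(\kappa^2)}{\kappa P_k(\kappa^2)}.$$
So the proposition also gives
$$\operatorname{Im}\frac{P_{k+1}(\kappa^2)}{\kappa P_k(\kappa^2)}<0\qquad\text{for all }\kappa\in\mathbb H.$$

This fraction is in lowest terms, by Step 2 and because $P_{k+1}(0)>0$. By Fact P, its numerator and denominator have real, simple, alternating zeros.

Hence the zeros of $P_k$ are real and simple. By Step 1 they lie in $(1,\infty)=\lambda(\mathcal A)$. Restricting to $\kappa>0$ shows that they strictly interlace the zeros of $P_{k+1}$. This proves part 1 and the first half of part 2.

**Step 4: the weights $k$ and $k+2$.** Let $R$ and $h$ belong to $F_k$. We have $\delta_1=0$, and $R(0,a_2,a_3)\not\equiv0$ by (7). So $h$ restricts to a rational function on the plane $a_1=0$.

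Apply $D$ to (2) and set $x_1=0$. Only the term that differentiates the explicit factor $x_1$ survives. Thus
$$F_{k+2}=a_2a_3\,h(0,a_2,a_3)\,F_k\qquad\text{on }x_1=0.$$
Take $a_2=1-\lambda$ and $a_3=1$. Since $h$ is homogeneous of degree $-1$,
$$\frac{P_{k+2}(\lambda)}{P_k(\lambda)}=h(0,1,t),\qquad t=\frac1{1-\lambda}.$$

For $t\in\mathbb H$ we have $R(0,1,t)\neq0$ by Proposition 1(3). Proposition 1(1) and continuity then give $\operatorname{Im}h(0,1,t)\le0$. The function is nonconstant, because $\deg P_{k+2}>\deg P_k$. By the open mapping theorem the inequality is strict.

By Fact P, the zeros and poles of $h(0,1,t)$ alternate on the real line. The map $\lambda\mapsto t$ is a monotone bijection from $(1,\infty)$ to $(-\infty,0)$. Together with Step 2, this proves the second half of part 2.

**Step 5: the polynomials $c_n$.** For the Jacobi functions with parameter $t$, the triple
$$(x_1,x_2,x_3)=(\sqrt t\,\operatorname{sn}u,\ \ i\operatorname{dn}u,\ \ -i\sqrt t\,\operatorname{cn}u)\tag{9}$$
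satisfies $x_1'=x_2x_3$, $x_2'=x_1x_3$ and $x_3'=x_1x_2$. At $u=0$ it has $a=(0,-1,-t)$.

Write $F_{2n+1}=D^{2n}x_3=x_3R(a)$, where $R$ has degree $n$. Then
$$(-1)^nc_n(t)=R(0,-1,-t),\qquad\text{so}\qquad c_n(t)=R(0,1,t)=\sum_{j=1}^np_{2n+1,j}\,t^{n-j}.$$
With (8), this gives (1). The zeros of $c_n$ are the images of those of $P_{2n+1}$ under $t=1/(1-\lambda)$. This proves the last sentence of Theorem A. ∎

## 5. Transcendence

**Lemma 3.** *If $c_n(t)=0$, then $4t$ is an algebraic unit.*

*Proof.* Put $\mu=4t$, and let
$$C(u)=\operatorname{cn}(iu)=\sum_{n\ge0} c_n\frac{u^{2n}}{(2n)!},\qquad B=\frac{C^2-1}2=\sum_{n\ge1}b_n\frac{u^{2n}}{(2n)!}.$$
The equation $\operatorname{cn}''=(2t-1)\operatorname{cn}-2t\operatorname{cn}^3$ becomes $C''=C+\mu BC$. Also $B'=CC'$. Comparing coefficients gives
$$b_n=\sum_{r=1}^n\binom{2n-1}{2r-1}c_rc_{n-r},\qquad c_{n+1}=c_n+\mu\sum_{r=1}^n\binom{2n}{2r}b_rc_{n-r}.$$
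Start from $c_0=c_1=1$. By induction, for $n\ge1$ both $b_n$ and $c_n$ are monic polynomials of degree $n-1$ in $\mathbb Z[\mu]$. Indeed, in each sum the terms with $r<n$ have degree at most $n-2$. The second recurrence also shows that $c_n$ has constant term $1$. ∎

We use the following classical results.

- **Schneider's theorem** [Sch]. If $\tau\in\mathbb H$ and $j(\tau)$ are both algebraic, then $\tau$ is imaginary quadratic.
- **Complex multiplication** [C, §§11, 13]. The $j$-invariants of quadratic points of discriminant $\Delta$ form one Galois orbit. Its size is the class number $\mathrm h(\Delta)$, and it contains $j(\mathcal O_\Delta)$, where $\mathcal O_\Delta$ is the order of discriminant $\Delta$.
- **Class numbers of orders** [C, §7]. For $m>1$, we have $\mathrm h(-16m)=2\,\mathrm h(-4m)$.

We also use the identities
$$j(\tau)=J(\lambda):=\frac{256(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2},\qquad j(2\tau)=\frac{16(16-16\lambda+\lambda^2)^3}{\lambda^4(1-\lambda)}.$$
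For real $t\ne0,1$ we have $J(t)\ge1728$. The solutions $t'$ of $J(t')=J(t)$ are
$$t,\quad\frac1t,\quad1-t,\quad\frac1{1-t},\quad\frac t{t-1},\quad\frac{t-1}t.\tag{10}$$

**Proof of Theorem A(3).** Suppose that $\tau$ is an algebraic zero of $E_{2n+1}$. By (1), the number $t=1/(1-\lambda(\tau))$ is a zero of $c_n$. So $j(\tau)=J(t)$ is algebraic. By Schneider's theorem, $\tau$ is imaginary quadratic, say of discriminant $\Delta$.

Every Galois conjugate of $t$ is a zero of $c_n$, and is therefore negative by Section 4. Replace $t$ by a conjugate with $J(t)=j(\mathcal O_\Delta)$. Then $j(\mathcal O_\Delta)\ge1728$.

For odd $\Delta$ we have $j(\mathcal O_\Delta)=j\big(\tfrac{1+\sqrt\Delta}2\big)\le0$. So $\Delta=-4m$ for some $m\geq 1$, and $J(t)=j(\sqrt{-m})$.

If $m=1$, then $J(t)=1728$, and $t<0$ forces $t=-1$. This contradicts Lemma 3.

Let $m>1$. By (10), $\mathbb Q(t)=\mathbb Q(\lambda(\sqrt{-m}))$. This field contains $j(2\sqrt{-m})$, which has degree $\mathrm h(-16m)$. That is twice the degree of $J(t)$. So $t$ has a conjugate $t'\ne t$ over $\mathbb Q(J(t))$.

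The number $t'$ is negative and appears in (10). Since $t<0$, only the first two entries of (10) are negative. Hence $t'=1/t$. By Lemma 3, $16=(4t)(4t')$ is then a unit, which is false. ∎

The restriction to odd weight is necessary, since $E_6$ vanishes at $\tau=(1+i)/2$, where $\lambda=2$.

## 6. Further consequences

**Level eight.** Let $\psi$ be a primitive character modulo 8, and let $k\ge3$ satisfy $\psi(-1)=(-1)^k$. Since $\psi(5)=-1$,
$$\sum_{c\in\mathbb Z,\ d\text{ odd}}\frac{\psi(d)}{(8c\tau+d)^k}=2\sum_{c,m\in\mathbb Z}\frac{(-1)^m}{(1+4m+8c\tau)^k}.$$
Apply Theorem B(2) with $u=1$ and $\Lambda=4\mathbb Z+8\tau\mathbb Z$. It shows that for every zero $\tau$ of this Eisenstein series, $2\tau$ lies on an $\mathrm{SL}_2(\mathbb Z)$-translate of the imaginary axis.

**Products of Jacobi functions.** Let $p,q,r\ge0$ be integers, not all zero. Apply (9) to $F_0=x_1^px_2^qx_3^r$. Each nonzero Taylor coefficient of $\operatorname{sn}^pu\,\operatorname{dn}^qu\,\operatorname{cn}^ru$ equals the corresponding $R(0,1,t)$, up to a constant and a power of $t$. By Proposition 1(3), it has only real nonpositive zeros. By Newton's inequalities its coefficients, taken with a common positive sign, are log-concave. For $\operatorname{sn}$ and $\operatorname{cn}$, this strengthens the unimodality proved in [MMYZ].

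**Increasing trees.** By Proposition 1(1), the reduced polynomial of $D^nx_1$ is stable. Differentiation and real specialization preserve stability or give zero [W, Lemma 2.4]. So the coefficient of each power of $a_1$ is real-rooted or zero after setting $a_3=1$. This proves the conjecture in the last section of [LM] for ordinary increasing trees. We make no claim about general multisets.
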